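\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lx}{\langle x\rangle}

\begin{document}
\title{Existence of Magnetic Fluid Stars in General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Einstein--Maxwell--Euler equations have static, axisymmetric, asymptotically flat solutions describing a fluid star with a poloidal and a toroidal magnetic field. For a class of equations of state which includes the polytropes with $1<\gamma\le2$, a global continuum of such solutions issues from every spherical star of finite radius, however strong its gravitational field. The proof uses a first integral for the twist of the axial Killing field, which reduces the problem to four Poisson equations in dimensions $2$, $3$, $4$ and $5$.
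\end{abstract}
\maketitle

\section{Introduction}
We construct magnetic stars in general relativity. They are static, axisymmetric solutions of the Einstein--Maxwell--Euler system for a perfectly conducting fluid:
\begin{equation}\label{EME}
\begin{cases}
R_{\mu\nu}-\frac12Rg_{\mu\nu}=8\pi T_{\mu\nu},\qquad \na^\mu T_{\mu\nu}=0,\\[2pt]
T_{\mu\nu}=(\rho+p){\bf u}_\mu{\bf u}_\nu+pg_{\mu\nu}
+\frac1{4\pi}\big(F_{\mu\lambda}F_\nu{}^{\lambda}-\frac14g_{\mu\nu}F_{\kappa\lambda}F^{\kappa\lambda}\big),\\[2pt]
dF=0,\qquad \na_\nu F^{\mu\nu}=4\pi J^\mu,\qquad F_{\mu\nu}{\bf u}^\nu=0 .
\end{cases}
\end{equation}
The unknowns are the metric $g$, the energy density $\rho$, the pressure $p$, the four-velocity ${\bf u}$, the electromagnetic field $F$ and the current $J$, in units with $G=c=1$. The fluid must occupy a bounded region, and $J$ must vanish outside it.

We write the equation of state in terms of the log-enthalpy $h=\int dp/(\rho+p)$, as $p=P(h)$, $\rho+p=P'(h)$, and assume that
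\begin{equation}\label{eos}
\begin{gathered}
P\in C^{1,1}_{\rm loc}(\RR)\cap C^3(0,\infty),\\
P=0\ \text{ on }(-\infty,0],\qquad 0<P<P'\ \text{ on }(0,\infty).
\end{gathered}
\end{equation}
The polytropes $P(h)={\rm const}\cdot(e^h-1)_+^{\gamma/(\gamma-1)}$ satisfy \eqref{eos} for $1<\gamma\le2$.

Solutions of this kind are the standard models of magnetars. They were computed numerically by Bocquet, Bonazzola, Gourgoulhon and Novak \cite{BBGN} for poloidal fields. Fields which also have a toroidal part, confined to a ``twisted torus'' in the star, have been treated by formal perturbation theory \cite{IS,CFG}, in the conformally flat approximation \cite{PBD}, and by numerical solution of the full equations \cite{Uryu}. In Newtonian gravity, existence theorems for magnetic stars are due to Federbush, Luo and Smoller \cite{FLS} and to Jang, Strauss and Wu \cite{JSW}. In general relativity, Heilig \cite{Heilig} and Makino \cite{Makino} constructed slowly rotating fluids without magnetic field. Andr\'easson, Kunze and Rein \cite{AKR} constructed axisymmetric solutions with Vlasov matter, and Thaller \cite{Thaller} extended their result to charged particles. All four of these works perturb a Newtonian solution, so gravity must be weak. We know of no earlier existence theorem for a magnetized fluid star in general relativity with a prescribed equation of state, even for weak gravity.

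Our main result, Theorem \ref{main}, says that every spherical star of finite radius can be magnetized. There is no restriction on its compactness, and no stability or nondegeneracy hypothesis. The solutions have a dipole field at infinity, and they form a connected set which extends beyond the perturbative range.

There are two difficulties which have no Newtonian counterpart. First, when the field has both a poloidal and a toroidal part, the spacetime is \emph{non-circular}: the planes orthogonal to the two Killing fields are not integrable. The form of the metric used in \cite{BBGN,AKR,Makino,Thaller} is then unavailable. We show that the twist of the axial Killing field is an explicit function of the magnetic flux, so that non-circularity contributes only undifferentiated terms. Second, the linearized Einstein equations at a relativistic star are not a small perturbation of the Newtonian ones.

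We obtain the solutions from the Leray--Schauder degree, a method used for Newtonian rotating stars by Strauss and Wu \cite{SW}. It requires two facts:
\begin{itemize}
\item[(i)] at a spherical star, the linearized equations with fixed central pressure have only the zero solution;
\item[(ii)] a set of solutions is relatively compact if the pressure, the magnetic field, the metric potentials and the fluid region are uniformly bounded.
\end{itemize}

The reduced equations are derived in \S2. In \S3 they are written as a fixed point problem and the main theorem is stated. It is proved in \S4.

For (i) we find a quantity which is monotone in the radius for each Legendre mode of degree at least two. For (ii) we divide the magnetic flux by the squared length of the axial Killing field. Outside the star, the quotient is a subsolution of a uniformly elliptic equation in divergence form on $\RR^5$, and is therefore controlled by a Green's function. In flat space this passage to five dimensions was used by Ni \cite{Ni} for vortex rings and in \cite{FLS} for the magnetic potential. The appendix contains the weighted estimates for the flat Laplacians and a regularity criterion on the axis.

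\section{Formulation of the Problem}
Let $(r,\varphi,z)$ be cylindrical coordinates on $\RR^3$, and let $\HH=\{x=(r,z):r\ge0\}$. The symbols $\na$, $\dv$, $\Delta$ refer to the flat metric of $\HH$, and $\pa=\frac12(\pa_r-i\pa_z)$. We look for
\begin{equation}\label{ansatz}
\begin{aligned}
g&=-e^{2\nu}dt^2+e^{2\alpha}(dr^2+dz^2)+Y^2(d\varphi+a\,dz)^2,\qquad {\bf u}=e^{-\nu}\pa_t,\\
F&=d\psi\wedge(d\varphi+a\,dz)+e^{2\alpha}W^{-1}I(\psi)\,dz\wedge dr,
\end{aligned}
\end{equation}
where $\nu,b,\zeta,a,\psi$ are functions on $\HH$, $I$ is a given function, and
\[
W=re^{b},\qquad Y=re^{b-\nu},\qquad \alpha=\zeta-\nu .
\]
Then $dF=0$ and $F_{\mu\nu}{\bf u}^\nu=0$. In the rest of this section $r>0$.

We use the orthonormal coframe $e^\nu dt$, $e^\alpha dr$, $Y(d\varphi+a\,dz)$, $e^\alpha dz$, numbered $0,1,2,3$. The magnetic field has components
\[
B_1=-\frac{e^{-\alpha}\psi_z}{Y},\qquad B_2=\frac IW,\qquad B_3=\frac{e^{-\alpha}\psi_r}{Y}.
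\]
Thus $\psi$ is the poloidal flux function and $B_2$ is the toroidal field. Since $g$ is static, $R_{0k}=0$, and the Einstein equations are
\begin{equation}\label{einstein}
R_{00}=4\pi(\rho+3p)+|B|^2,\qquad R_{kl}=\big(4\pi(\rho-p)+|B|^2\big)\delta_{kl}-2B_kB_l .
\end{equation}
Define the twist $\varpi=WY^2e^{-2\alpha}a_r$, and put $\tau=\varpi^2/(2W^2Y^2)$. The formulas for reduction along a Killing field (cf.\ \cite{Geroch}) give
\begin{equation}\label{ricci}
\begin{aligned}
R_{00}&=e^{-2\alpha}W^{-1}\dv(W\na\nu),\\
R_{00}-R_{22}&=e^{-2\alpha}W^{-1}\Delta W-\tau,\\
R_{00}+R_{22}-R_{11}-R_{33}&=2e^{-2\alpha}\big(\Delta\zeta+|\na\nu|^2\big)+3\tau,\\
R_{11}-R_{33}-2iR_{13}&=-4e^{-2\alpha}W^{-1}\big(\pa^2W-2\,\pa\zeta\,\pa W+2W(\pa\nu)^2\big),\\
(R_{21},R_{23})&=e^{-\alpha}(2WY)^{-1}(\varpi_z,-\varpi_r).
\end{aligned}
\end{equation}
The equations for $R_{21}$ and $R_{23}$ say that $\na\varpi=4I(\psi)\na\psi$. They are solved by
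\begin{equation}\label{twist}
\varpi=4K(\psi),\qquad K(\psi)=\int_0^\psi I .
\end{equation}
From now on $a$ is determined by \eqref{twist}, and we write
\[
\beta=\frac{|\na\psi|^2}{Y^2},\qquad \sigma=\frac{I^2}{W^2},\qquad \tau=\frac{8K^2}{W^2Y^2}.
\]

Next we consider the current. The charge density is zero, and $4\pi e^\nu J$ is the spatial Hodge dual of
\begin{equation}\label{current}
d(e^\nu B^\flat)=\big[\dv(WY^{-2}\na\psi)+Ia_r\big]dr\wedge dz+I'\,d\psi\wedge(d\varphi+a\,dz).
\end{equation}
Contracting \eqref{current} with $B$ gives $4\pi e^\nu(J\times B)^\flat$. Hence the Euler equation $dp+(\rho+p)d\nu=(J\times B)^\flat$ reads
\[
4\pi W(\rho+p)\,d(h+\nu)=-\Big[e^{-2\alpha}\dv(WY^{-2}\na\psi)+\frac{4IK}{WY^2}+\frac{II'}W\Big]d\psi .
\]
We fix a second function $M$ and impose the Bernoulli law
\begin{equation}\label{bernoulli}
h+\nu-M(\psi)={\rm const}.
\end{equation}
The Euler equation and the remaining equations in \eqref{einstein} then follow from
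\begin{align}
\dv(W\na\nu)&=WS_1,\label{e1}\\
\Delta W&=WS_2,\label{e2}\\
\Delta\zeta+|\na\nu|^2&=S_3,\label{e3}\\
\dv(WY^{-2}\na\psi)&=-We^{2\alpha}\Big[4\pi(\rho+p)M'+\frac{II'}{W^2}+\frac{4IK}{W^2Y^2}\Big],\label{e4}
\end{align}
together with the complex equation $Q=0$. Here
\begin{gather*}
S_1=\beta+e^{2\alpha}\big(4\pi(\rho+3p)+\sigma\big),\qquad
S_2=e^{2\alpha}(16\pi p+2\sigma+\tau),\\
S_3=\beta+e^{2\alpha}\big(8\pi p-\sigma-\tfrac32\tau\big),\\
Q=\pa^2W-2\,\pa\zeta\,\pa W+2W(\pa\nu)^2+2WY^{-2}(\pa\psi)^2 .
\end{gather*}

The equation $Q=0$ will be recovered from the following form of the Bianchi identity.

\begin{lem}\label{hopf}
Let $W>0$, $\nu$, $\zeta$, $\psi$ be $C^2$ functions, and define $h$ by \eqref{bernoulli}. Let $E_1,\dots,E_4$ be the left sides minus the right sides of \eqref{e1}--\eqref{e4}. Then, in the sense of distributions,
\begin{equation}\label{bianchi}
4\bar\pa Q=4E_1\pa\nu+\pa E_2-2E_2\pa\zeta-2E_3\pa W+4E_4\pa\psi .
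\end{equation}
\end{lem}

\begin{proof}
Regard
\[
\mathcal V=8\pi We^{-2\nu}P(h)+\frac{e^{-2\nu}I^2}{W}+\frac{4K^2}{W^3}
\]
as a function of $(W,\nu,\psi)$. The right sides of \eqref{e1}--\eqref{e4} are, in this order,
\begin{equation}\label{potential}
W\beta-\tfrac12e^{2\zeta}\mathcal V_\nu,\qquad 2e^{2\zeta}\mathcal V,\qquad
\beta+e^{2\zeta}\mathcal V_W,\qquad -\tfrac12e^{2\zeta}\mathcal V_\psi .
\end{equation}
For real functions $w,\phi$ we have $4\bar\pa\big(w(\pa\phi)^2\big)=2\,\pa\phi\,\dv(w\na\phi)-|\na\phi|^2\pa w$. Since $WY^{-2}=e^{2\nu}/W$, it follows that
\begin{align*}
4\bar\pa Q={}&\pa\Delta W-2\Delta W\,\pa\zeta-2\big(\Delta\zeta+|\na\nu|^2-\beta\big)\pa W\\
&+4\big(\dv(W\na\nu)-W\beta\big)\pa\nu+4\dv(WY^{-2}\na\psi)\,\pa\psi .
\end{align*}
By \eqref{potential}, this differs from the right side of \eqref{bianchi} by
\[
2e^{2\zeta}\big(\pa\mathcal V-\mathcal V_W\pa W-\mathcal V_\nu\pa\nu-\mathcal V_\psi\pa\psi\big)=0 .\qedhere
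\]
\end{proof}

It remains to specify $M$ and $I$. We fix $m,j\in C^2(\RR)$ with
\begin{equation}\label{profiles}
\begin{gathered}
m(0)=0,\qquad 0<\inf m'\le\sup m'<\infty,\\
j=0\ \text{ on }(-\infty,0],\qquad j'\ge0,
\end{gathered}
\end{equation}
and let $k$ be the primitive of $j$ with $k(0)=0$. For an amplitude $\ep\ge0$ we set
\begin{equation}\label{scaling}
\psi=\ep f,\qquad M=\ep^2m(f),\qquad I=\ep j(f-f_*),\qquad K=\ep^2k(f-f_*).
\end{equation}
The case $m(f)=f$, $j=0$ is the static model of \cite{BBGN}. We choose the constant in \eqref{bernoulli} and the threshold $f_*$ by
\begin{equation}\label{hdef}
h=h_c+\nu(0)-\nu+\ep^2m(f),\qquad f_*=\sup_{\HH}\,(f-rh_+),
\end{equation}
where $h_c>0$ is given. Since $f$ will vanish on the axis, the first choice fixes the central pressure $P(h_c)$. The second gives $f_*\ge0$ and
\begin{equation}\label{confine}
(f-f_*)_+\le rh_+ ,
\end{equation}
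so the toroidal field is confined to the fluid region $\{h>0\}$.

\section{Fixed point formulation}
A function on $\HH$ defines a function on $\RR^d=\RR^{d-1}\times\RR$, with $r$ the distance from the last coordinate axis. On such functions the Laplacian of $\RR^d$ is $\Delta_d=\Delta+(d-2)r^{-1}\pa_r$. Put
\[
f=Y^2\chi,\qquad\text{so that}\qquad \beta=\ep^2|Y\na\chi+2\chi\na Y|^2 .
\]
If \eqref{e1} and \eqref{e2} hold, then $\dv(W\na\log Y)=W(S_2-S_1)$, and therefore
\begin{equation}\label{lift}
W^{-1}\dv(WY^{-2}\na f)=\Delta_5\chi+\na(3b-2\nu)\cdot\na\chi-2(S_1-S_2)\chi .
\end{equation}
Also $\Delta W=r\Delta_4e^b$. Thus \eqref{e1}--\eqref{e4} follow from the system
\begin{equation}\label{system}
\begin{cases}
\Delta_3\nu=S_1-\na b\cdot\na\nu,\\
\Delta_4b=S_2-|\na b|^2,\\
\Delta_2\zeta=S_3-|\na\nu|^2\ \text{ for }r>0,\qquad \zeta=b\ \text{ for }r=0,\\
\Delta_5\chi=2(S_1-S_2)\chi-\na(3b-2\nu)\cdot\na\chi-S_4,
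\end{cases}
\end{equation}
where, with $j$, $j'$ and $k$ evaluated at $f-f_*$,
\[
S_4=e^{2\alpha}\Big[4\pi(\rho+p)m'(f)+\frac{jj'}{W^2}+\frac{4\ep^2jk}{W^2Y^2}\Big]\ge0 .
\]
The boundary condition on $\zeta$ excludes a conical singularity on the axis.

We recall the non-magnetic stars. A \emph{spherical star} is a static, spherically symmetric solution of \eqref{EME} with $F=0$, a regular center and a finite radius, that is, a Tolman--Oppenheimer--Volkoff solution. For polytropes with $4/3<\gamma\le2$, for example, there is one for every central pressure \cite{RS,RR}. In isotropic coordinates it has the form \eqref{ansatz} with $a=0$ and
\[
(\nu,b,\zeta)=y_0:=(\nu_0,b_0,b_0),
\]
where $\nu_0,b_0\in C^2(\RR^3)$ are radial and vanish at infinity. The function $\nu_0$ is strictly increasing in $|x|$. The function $h_0=h_c+\nu_0(0)-\nu_0$ vanishes at a radius $|x|=r_0$, outside which the metric is Schwarzschild with mass $\mathsf M_0>0$. In particular $h_c+\nu_0(0)<0$. We fix such a star, and take its central value $h_c$ in \eqref{hdef}.

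Let $\lx=1+|x|$. Let $X_\delta\subset C^1(\HH)$ and $Z_\delta\subset L^\infty(\HH)$ be the Banach spaces of functions which are even in $z$ and have finite norms
\[
\|\phi\|_{X_\delta}=\sup\big(\lx^\delta|\phi|+\lx^{\delta+1}|\na\phi|\big),\qquad
\|S\|_{Z_\delta}=\big\|\lx^{\delta+2}S\big\|_{L^\infty}.
\]
For $d=3,4,5$, let $\mathcal G_dS$ be the solution of $\Delta_d\phi=S$ on $\RR^d$ which vanishes at infinity. Let $\mathcal G_2(S,\tilde S)$ be the solution of $\Delta\phi=S$ in $\{r>0\}$ which vanishes at infinity and equals $\mathcal G_4\tilde S$ on the axis. The following lemma is proved in Appendix A.

\begin{lem}\label{green}
Let $0<\delta<\delta'<\max(1,d-2)$. Then $\mathcal G_d$ maps data in $Z_{\delta'}$ compactly into $X_\delta$, and its values are locally $C^{1,1/2}$ on $\HH$. If a bounded sequence of data converges almost everywhere, then the images converge in $X_\delta$ to the image of the limit.
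\end{lem}

We write $y=(\nu,b,\zeta)$ and $U=(y,\chi)$, and define
\[
\mathcal X=X_{2/3}^3\times X_{5/2},\qquad
\mathcal O=\{(U,\ep)\in\mathcal X\times[0,\infty):\ h_c+\nu(0)<0\}.
\]
Let $\mathcal T(U,\ep)$ be obtained by applying $\mathcal G_3,\mathcal G_4,\mathcal G_2,\mathcal G_5$ to the right sides of \eqref{system}, with $\tilde S=S_2-|\na b|^2$.

Call a subset of $\mathcal O$ \emph{admissible} if it is bounded and $h_c+\nu(0)$ has a negative upper bound on it. On such a set $f=O(\lx^{-1/2})$, so the regions $\{h>0\}$ lie in a fixed ball. By \eqref{profiles} and \eqref{confine}, the functions $j'$, $j$, $k$ are $O(r)$, $O(r^2)$, $O(r^3)$, and vanish outside that ball. Moreover $\beta=O(\lx^{-5})$. Hence the first three right sides of \eqref{system} are bounded in $Z_{3/4}$, and the last one is bounded in $Z_{11/4}$. They converge pointwise when $(U,\ep)$ converges. By Lemma \ref{green}, the map $\mathcal T:\mathcal O\to\mathcal X$ is continuous, and it is compact on admissible sets. Let
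\[
\mathcal S=\{(U,\ep)\in\mathcal O:\ U=\mathcal T(U,\ep)\}.
\]
We first check that fixed points solve the full system.

\begin{thm}\label{solves}
Each $(U,\ep)\in\mathcal S$ defines through \eqref{ansatz} a solution of \eqref{EME} on $\RR\times\RR^3$, with $g\in C^2$ and $F\in C^1$ in Cartesian coordinates. The fluid region is bounded, $J=0$ outside it, and $f>0$ for $r>0$. The metric differs from the Minkowski metric by $O(|x|^{-2/3})$, and its first derivatives are $O(|x|^{-5/3})$.
\end{thm}

\begin{proof}
By \eqref{lift},
\begin{equation}\label{feq}
-\dv(WY^{-2}\na f)=WS_4\ge0 .
\end{equation}
The function $f$ vanishes on the axis and at infinity, and $S_4>0$ near the origin. So $f>0$ for $r>0$ by the maximum principle. Evaluating $f-rh_+$ outside the fluid gives $f_*>0$. Hence $I$ and $K$ have compact support in $\{r>0\}$.

By Lemma \ref{green}, the right sides of \eqref{system} are now H\"older continuous. Schauder theory shows that $\nu$, $b$, $\chi$ are locally $C^{2,1/2}$ on $\RR^3$, $\RR^4$, $\RR^5$, and then that $\zeta$ is locally $C^{2,1/2}$ on $\HH$. In particular $\nu_r=b_r=\chi_r=0$ on the axis.

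By Lemma \ref{hopf}, $Q$ is holomorphic in $\{r>0\}$. It is continuous on $\HH$, because $\na\psi=O(r)$. On the axis,
\begin{equation}\label{axis}
2Q=e^b\big(-\zeta_r+i(\zeta-b)_z\big),
\end{equation}
which is real. Outside the fluid $e^b$ is harmonic on $\RR^4$, so $\na^2W\to0$ at infinity. The other terms of $Q$ tend to zero because $U\in\mathcal X$. By Schwarz reflection and Liouville's theorem, $Q\equiv0$. Now \eqref{axis} gives $\zeta_r=0$ on the axis.

We solve \eqref{twist} by
\[
a(r,z)=-\int_r^\infty\frac{4e^{2\alpha}K}{WY^2}(r',z)\,dr' .
\]
This function is $C^2$, has bounded support, and is independent of $r$ near the axis. By \S2, the system \eqref{EME} holds for $r>0$. By \eqref{current}, \eqref{e4} and \eqref{confine}, $J=0$ wherever $h\le0$.

Let $\vartheta=r^2d\varphi=x_1dx_2-x_2dx_1$. The spatial metric is
\[
e^{2\alpha}(dx_1^2+dx_2^2+dz^2)+\big(e^{2b-2\nu}-e^{2\alpha}\big)\frac{\vartheta^2}{r^2}
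+e^{2b-2\nu}\big(2a\,\vartheta\,dz+r^2a^2dz^2\big).
\]
The coefficient of $\vartheta^2/r^2$ and its $r$-derivative vanish on the axis. So $g\in C^2$ by Appendix B, and the decay follows from $U\in\mathcal X$. The form $\psi\,d\varphi=\ep e^{2b-2\nu}\chi\,\vartheta$ is $C^2$, so $F\in C^1$. The equations hold on the axis by continuity.
\end{proof}

We can now state our main result.

\begin{thm}\label{main}
Assume \eqref{eos} and \eqref{profiles}, and let $y_0$ be any spherical star. There is a connected set $\mathcal K\subset\mathcal S$ of solutions of \eqref{EME}, all with the central pressure of $y_0$, which has the following properties.

\smallskip\noindent
{\rm(1)} For every element of $\mathcal K$ with $\ep>0$ there are a mass $\mathsf M>0$ and a magnetic dipole moment $\mu>0$ such that
\[
\nu=-\frac{\mathsf M+o(1)}{|x|},\qquad \psi=\big(\mu+o(1)\big)\frac{r^2}{|x|^3}\qquad\text{as }|x|\to\infty .
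\]

\noindent
{\rm(2)} For every sufficiently small $\ep>0$, $\mathcal K$ contains an element $(y_\ep,\chi_\ep,\ep)$ whose fluid region is diffeomorphic to a ball, and $y_\ep\to y_0$ as $\ep\to0$. If $j>0$ on $(0,\infty)$, then its toroidal field is not identically zero and its spacetime is non-circular.

\smallskip\noindent
{\rm(3)} At least one of the following holds:
\begin{itemize}
\item[(a)] $\sup(p+|B|^2)$ is unbounded on $\mathcal K$;
\item[(b)] $\sup\{|x|:p(x)>0\}$ is unbounded on $\mathcal K$;
\item[(c)] $\sup(|\nu|+|b|+|\zeta|)$ is unbounded on $\mathcal K$;
\item[(d)] $\mathcal K$ contains an element with $\ep=0$ and $y\ne y_0$.
\end{itemize}
\end{thm}

\begin{rem}
We prescribe the central pressure and not the mass. This is why the theorem also applies at the turning points of the mass--radius curve, such as the star of maximal mass.
\end{rem}

\begin{rem}
We do not decide which alternative in (3) occurs. In case (d) there would be a second static star without magnetic field and with the same central pressure. Excluding it is an instance of the problem of spherical symmetry of static stars, for which see Masood-ul-Alam \cite{MuA}. We do not use that work, and make no assertion about the shape of the fluid region far along $\mathcal K$.
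\end{rem}

\section{Proof of Theorem \ref{main}}
We prove three lemmas. The first is statement (i) of the introduction, the second computes a degree from it, and the third is statement (ii).

For $\ep=0$ the functions $S_1,S_2,S_3$ do not depend on $\chi$. The first three components of $\mathcal T$ then define a map $\mathcal T_0(y)$, and $\mathcal T_0(y_0)=y_0$. This map is Fr\'echet differentiable at $y_0$, with compact derivative. To see this, take increments tending to zero in $X_{2/3}^3$, and divide the Taylor remainders of the right sides of \eqref{system} by the norms of the increments. The quotients are bounded in $Z_{3/4}$ because $P'$ is locally Lipschitz. They tend to zero off the circle $|x|=r_0$. So Lemma \ref{green} applies.

K\"unzle and Savage \cite{KS} proved a rigidity theorem for deformations of spherical stars with fixed mass, and Mars, Reina and Vera \cite{MRV} analyzed the perturbation equations for slow rotation. We need the following statement, which we prove directly. The variables $\Phi$ and $\Theta$ in the proof are analogues of gauge-invariant variables used in cosmology \cite{GM}.

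\begin{lem}\label{kernel}
The operator ${\rm Id}-D\mathcal T_0(y_0)$ is injective on $X_{2/3}^3$.
\end{lem}

\begin{proof}
Let $(u,v,\omega)$ be an element of the kernel; its components are the variations of $(\nu,b,\zeta)$. The linearized equations for $v$ and $\omega$ involve only $P$ and $P'$, so $v,\omega\in C^2(\HH)$. The function $u$ is $C^1$ on $\RR^3$, and $C^2$ off the sphere $|x|=r_0$.

\smallskip
\emph{Step 1: the linearized equations.}
Let $\dot Q$ be the variation of $Q$; it is continuous on $\HH$. Linearizing \eqref{bianchi} shows that $\dot Q$ is holomorphic for $r>0$, $|x|\ne r_0$, and hence for all $r>0$ by Morera's theorem. It is real on the axis by \eqref{axis}. Schauder estimates outside the star give $\na^2v=O(|x|^{-8/3})$, so $\dot Q\to0$ at infinity. As before, $\dot Q\equiv0$.

Adding one constant to $\nu$, $b$ and $\zeta$ changes neither $\alpha$ nor $h$, and so preserves the differential equations. We subtract $c=u(0)$ from $u$, $v$ and $\omega$, and keep the same letters. Now all three tend to $-c$ at infinity, and the variation of $h$ is $-u$. By symmetry $\na u(0)=0$, so
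\begin{equation}\label{center}
|u|+|x||\na u|=O(|x|^2)\qquad\text{as }x\to0 .
\end{equation}

Introduce conformal coordinates by $z+ir=e^{s+i\theta}$, and let a prime denote $d/ds$. Define the background quantities
\begin{gather*}
R=e^{s+b_0},\qquad H=R'/R,\qquad n=\nu_0',\\
V=8\pi R^2e^{-2\nu_0}p,\qquad D=4\pi R^2e^{-2\nu_0}(\rho+3p).
\end{gather*}
In the background $W=R\sin\theta$. Equations \eqref{bernoulli}--\eqref{e3} give
\begin{equation}\label{bg}
n'+Hn=D,\quad H'=V-n^2,\quad H^2=1+V+n^2,\quad V'=2HV-2Dn .
\end{equation}
Since $(Rn)'=RD$, we have $n>0$. As $s\to-\infty$, the ratio $n/|x|^2$ has a positive limit, $H\to1$, $V\to0$ and $D/n\to3$. As $s\to+\infty$, $|x|n\to\mathsf M_0$ and $H\to1$. Also $H\ge1$, and $R$ is comparable to $|x|$.

Put $q=\omega-v$, which vanishes for $\theta=0,\pi$, and $\dot V=2V\omega-2Du$. The equations of \S2 keep their form in the coordinates $(s,\theta)$ if $\zeta$ is replaced by $\zeta+s$. The linearizations of \eqref{e2} and \eqref{e3}, and the real and imaginary parts of $\dot Q=0$, are
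\begin{align}
v_{ss}+v_{\theta\theta}+2Hv_s+2\cot\theta\,v_\theta&=2\dot V,\label{l1}\\
\omega_{ss}+\omega_{\theta\theta}+2nu_s&=\dot V,\label{l2}\\
v_{ss}-v_{\theta\theta}+2\cot\theta\,q_\theta-2H\omega_s+4nu_s&=0,\label{l3}\\
v_{s\theta}-\cot\theta\,q_s-H\omega_\theta+2nu_\theta&=0 .\label{l4}
\end{align}
Half the difference and half the sum of \eqref{l1} and \eqref{l3} are
\begin{align}
v_{\theta\theta}+\cot\theta\,(v_\theta-q_\theta)+H(v_s+\omega_s)-2nu_s&=\dot V,\label{l5}\\
v_{ss}-Hq_s+\cot\theta\,\omega_\theta+2nu_s&=\dot V .\label{l6}
\end{align}
Subtracting \eqref{l6} from \eqref{l2} gives
\begin{equation}\label{l7}
q_{ss}+Hq_s+\omega_{\theta\theta}-\cot\theta\,\omega_\theta=0 .
\end{equation}
Define
\begin{equation}\label{xiA}
\xi=u/n,\qquad A=\omega-\xi_s-H\xi .
\end{equation}
By \eqref{center}, $\xi$ and $A$ are bounded as $s\to-\infty$.

We shall show that $A=0$. Let $\Lambda$ be the Legendre polynomial of degree $l$ in $\cos\theta$, let $\lambda=l(l+1)$, and write
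\[
\langle\phi,\tilde\phi\rangle=\int_0^\pi\phi\tilde\phi\sin\theta\,d\theta,\qquad \phi_l=\langle\phi,\Lambda\rangle .
\]
For odd $l$ we have $A_l=0$, because $A$ is even in $z$.

\smallskip
\emph{Step 2: the modes $l\ge2$.}
Let $\Lambda^*=\Lambda_{\theta\theta}-\cot\theta\,\Lambda_\theta=-\lambda\Lambda-2\cot\theta\,\Lambda_\theta$, and define
\[
E=\frac{\langle q,\Lambda^*\rangle}{\lambda(\lambda-2)},\qquad
q^*=\langle q,\cot\theta\,\Lambda_\theta\rangle,\qquad \Psi=v_l-\frac{q^*}{\lambda}.
\]
Then $2q^*=-\lambda q_l-\lambda(\lambda-2)E$, so that
\begin{equation}\label{Psi}
2\Psi=v_l+\omega_l+(\lambda-2)E .
\end{equation}
Integration by parts and Legendre's equation give $\langle\phi_\theta,\Lambda_\theta\rangle=\lambda\phi_l$ and
\[
\langle\cot\theta\,q_\theta,\Lambda\rangle=q_l-q^*,\qquad
\langle\omega_{\theta\theta}-\cot\theta\,\omega_\theta,\Lambda^*\rangle=\lambda(\lambda-2)\omega_l .
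\]
We pair \eqref{l4} with $\Lambda_\theta$, \eqref{l7} with $\Lambda^*$, and \eqref{l5} with $\Lambda$. This yields
\begin{gather}
\Psi'=H\omega_l-2nu_l,\qquad E''+HE'=-\omega_l,\label{m1}\\
-\lambda\Psi-q_l+H(v_l+\omega_l)'-2nu_l'=2V\omega_l-2Du_l .\label{m2}
\end{gather}
Now set
\[
\Phi=\Psi+E+HE',\qquad \Theta=R(\xi_l+E').
\]
Eliminate $v_l$ and $q_l=\omega_l-v_l$ from \eqref{m2} by \eqref{Psi}, and $\Psi'$ by \eqref{m1}. With \eqref{bg} we get
\begin{equation}\label{m3}
(\lambda-2)\Phi=2(H^2-1-V)\omega_l+(2D-4Hn)u_l-2nu_l'=2n^2A_l .
\end{equation}
From \eqref{m1} and $1+H'-H^2=-2n^2$ we also get $\Phi'=-2nu_l-2n^2E'$ and $\Theta'=-RA_l$. Hence
\[
\Phi'=-\frac{2n^2}{R}\Theta,\qquad \Theta'=-\frac{(\lambda-2)R}{2n^2}\Phi,
\]
and therefore
\begin{equation}\label{mono}
(\Phi\Theta)'=-\frac{2n^2}{R}\Theta^2-\frac{(\lambda-2)R}{2n^2}\Phi^2 .
\end{equation}
As $s\to-\infty$, $\Phi$ is bounded and $\Theta=O(|x|)$. As $s\to+\infty$, the functions $u_l,v_l,\omega_l,E,E'$ are $O(|x|^{-2/3})$. So $\Phi\to0$, $\Theta=O(|x|^{4/3})$ and $\Phi'=O(|x|^{-5/3})$, whence $\Phi=O(|x|^{-5/3})$. Thus $\Phi\Theta\to0$ at both ends. Since $\lambda>2$, \eqref{mono} forces $\Phi=0$, and $A_l=0$ by \eqref{m3}.

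\smallskip
\emph{Step 3: the mode $l=0$.}
Let $2\Psi=v_0+\omega_0$. We pair \eqref{l5}, and the sum of \eqref{l2} and \eqref{l6}, with the constant $1$:
\begin{align*}
\Psi+H\Psi'-nu_0'+Du_0&=(1+V)\omega_0,\\
\Psi''+H\Psi'-H\omega_0'+2nu_0'+2Du_0&=2V\omega_0 .
\end{align*}
Substitute $u_0=n\xi_0$, $\omega_0=A_0+\xi_0'+H\xi_0$ and $\Psi=G+H\xi_0$, where the last relation defines $G$. By \eqref{bg} all terms in $\xi_0$ cancel. In the sense of distributions, there remain
\[
G+HG'=(1+V)A_0,\qquad G''+HG'-HA_0'=2VA_0 .
\]
Differentiating the first equation and eliminating $G''$ by the second, we obtain the first order system
\[
HG'=-G+(1+V)A_0,\qquad A_0'=2G'-2(D/n)A_0 .
\]
As $s\to-\infty$ it tends to $G'=-G+A_0$, $A_0'=-2G-4A_0$. Hence $(2G^2+A_0^2)'\le-(2G^2+A_0^2)$ for all sufficiently negative $s$. Since $G$ and $A_0$ are bounded as $s\to-\infty$, they vanish for such $s$. By uniqueness for linear systems they vanish everywhere.

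\smallskip
\emph{Step 4: conclusion.}
We now have $A=0$, that is, $u=n\xi$ and $\omega=\xi_s+H\xi$. Substituting in \eqref{l2} and using \eqref{bg}, we find
\[
(\pa_s+H)(\xi_{ss}+\xi_{\theta\theta})=0
\]
in the sense of distributions. So $\xi_{ss}+\xi_{\theta\theta}$ is $R^{-1}$ times a distribution in $\theta$ alone. Test this against a product $\phi(s-s_1)\tilde\phi(\theta)$ with $\phi\ge0$, and let $s_1\to-\infty$. Since $\xi$ stays bounded and $R^{-1}\to\infty$, that distribution is zero.

Thus $\xi$ is harmonic in $(r,z)$ for $r>0$. Its normal derivative on the axis vanishes, since that of $u$ does. Its even extension is harmonic on $\RR^2\setminus\{0\}$, bounded near $0$, and $O(|x|)$ at infinity. So it is affine. Being even in $r$ and in $z$, it is constant.

Letting $|x|\to\infty$ in $u=n\xi$ gives $c=0$. Then $\omega=H\xi$ gives $\xi=0$, so $u=\omega=0$. Finally, \eqref{l7} says that $Rq_s$ is independent of $s$. It tends to zero as $s\to-\infty$, and $q\to0$ as $s\to+\infty$. Hence $q=0$ and $v=0$.
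\end{proof}

Let $\mathcal S_0$ be the set of elements of $\mathcal S$ with $\ep=0$ and $y=y_0$, and $\mathcal S_1$ the set of those with $\ep=0$ and $y\ne y_0$. The equation for $\chi$ is nonlinear even at $\ep=0$, so $\mathcal S_0$ need not be a single point.

\begin{lem}\label{degree}
There are $\eta,L>0$ such that $\Omega=\{\|y-y_0\|<\eta,\ \|\chi\|<L\}\subset\mathcal X$ has the following properties. The set $\overline\Omega\times[0,1]$ is admissible,
\[
\mathcal S\cap(\overline\Omega\times\{0\})=\mathcal S_0\subset\Omega\times\{0\},
\qquad\text{and}\qquad \deg\big({\rm Id}-\mathcal T(\cdot,0),\Omega,0\big)=\pm1 .
\]
\end{lem}

\begin{proof}
By Lemma \ref{kernel} and the Fredholm alternative, ${\rm Id}-D\mathcal T_0(y_0)$ is invertible. So $y_0$ is an isolated fixed point of $\mathcal T_0$ of index $\pm1$ (see \cite{Deimling}). Choose $\eta<|h_c+\nu_0(0)|$ such that it is the only fixed point with $\|y-y_0\|\le\eta$.

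The last component of $\mathcal T(\cdot,0)$ is $\mathcal A(y)\chi-\mathcal G_5S_4$, where $\mathcal A(y)$ is the compact linear operator
\[
\mathcal A(y)\chi=\mathcal G_5\big[2(S_1-S_2)\chi-\na(3b-2\nu)\cdot\na\chi\big].
\]
By \eqref{profiles} and \eqref{confine}, $\mathcal G_5S_4$ is bounded in $X_{5/2}$ uniformly for $\|y-y_0\|\le\eta$ and \emph{all} $\chi$.

Suppose $\chi=\mathcal A(y_0)\chi$. By \eqref{lift}, $f=Y^2\chi$ solves $\dv(WY^{-2}\na f)=0$. It vanishes on the axis and at infinity, so $f=0$. Hence ${\rm Id}-\mathcal A(y_0)$ is invertible.

Consider the compact homotopy
\[
(y,\chi)\mapsto\Big(\mathcal T_0(y),\ \mathcal A\big(y_0+\kappa(y-y_0)\big)\chi-\kappa\,\mathcal G_5S_4\Big),\qquad 0\le\kappa\le1 .
\]
Its fixed points with $\|y-y_0\|\le\eta$ have $y=y_0$. They therefore satisfy $\|\chi\|<L$ for some $L$ independent of $\kappa$. At $\kappa=0$ the map is a product of two maps of index $\pm1$. This proves the lemma.
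\end{proof}

For the a priori bounds we use a theorem of Littman, Stampacchia and Weinberger \cite{LSW}. It states that if $d\ge3$ and $C^{-1}\le w\le C$, then the Green's function of $-\dv(w\na\,\cdot)$ on $\RR^d$ lies between two positive multiples of $|x-x'|^{2-d}$, with constants depending only on $d$ and $C$.

\begin{lem}\label{apriori}
Let $(U,\ep)\in\mathcal S$, and suppose that for some $L\ge1$
\begin{equation}\label{hyp}
|\nu|+|b|+|\zeta|+p+|B|^2\le L,\qquad \{h>0\}\subset\{|x|\le L\}.
\end{equation}
Then there are constants $c,C>0$, depending only on $L,P,h_c,m,j$, such that
\begin{gather}
\ep+\|U\|_{\mathcal X}\le C,\qquad h_c+\nu(0)\le-c,\label{ap1}\\
\|\nu\|_{X_1}+\|b\|_{X_2}+\|\chi\|_{X_3}\le C .\label{ap2}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eos}, the bound on $p$ gives upper bounds on $h$ and $\rho$. The bound on $B$ gives $\beta+\sigma\le C$ and $|\na\psi|\le Cr$, so $0\le\psi\le Cr^2$. Since $I$ is nondecreasing, $K\le\psi I$, and thus $\tau\le8\psi^2\sigma/Y^2\le C$ in the fluid. Hence $S_1,S_2,S_3$ are bounded.

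Now $e^b-1=\mathcal G_4(e^bS_2)$, and $S_2$ is supported in $\{|x|\le L\}$. So $\|b\|_{X_2}\le C$. Interior estimates for the first equation of \eqref{system} then give $|\na\nu|\le C$.

Since $m(f)\ge0$, it follows from \eqref{hdef} that $h\ge h_c/2$ for $|x|\le c$. Therefore
\begin{equation}\label{lower}
S_1\ge c,\qquad S_4\ge c\qquad\text{for }|x|\le c .
\end{equation}
Test the equation $-\dv(WY^{-2}\na\psi)=\ep WS_4$ against a fixed nonnegative function supported in $\{r>0,\ |x|<c\}$. The bound on $\na\psi$ yields $\ep\le C$. By \eqref{confine}, we then have $S_4\le C$.

Multiply \eqref{feq} by $f$ and integrate. There are no boundary terms, since $f=O(r^2)$ and $\na f=O(r)$ at the axis, while $f|\na f|/r=O(|x|^{-3})$ at infinity. Hardy's inequality in $r$ gives
\[
\int_{\HH}\frac{f^2}{r^3}\le\int_{\HH}\frac{|\na f|^2}{r}\le C\int_{|x|\le L}rf
\le C\Big(\int_{\HH}\frac{f^2}{r^3}\Big)^{1/2}.
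\]
So $\chi$ is bounded in $L^2$ on the ball of radius $2L$ in $\RR^5$. The last equation of \eqref{system} is linear in $\chi$ with bounded coefficients and bounded source. Hence $0\le\chi\le C$ for $|x|\le L$.

On $\RR^5$ that equation reads
\begin{equation}\label{div5}
-\dv_{\RR^5}\big(e^{3b-2\nu}\na\chi\big)=e^{3b-2\nu}\big(S_4+2S_2\chi-2S_1\chi\big).
\end{equation}
The right side is at most $C$ for $|x|\le L$. It is nonpositive for $|x|>L$, where $S_2=S_4=0$ and $S_1=\beta\ge0$. The Green's function bound gives
\[
0\le\chi\le C\lx^{-3}.
\]
Interior estimates on unit balls give $|\na\chi|\le C\lx^{-3}$. Since $Y+|\na Y|\le C\lx$, we obtain $0\le\beta\le S_1\le C\lx^{-4}$.

On $\RR^3$ we have $\dv_{\RR^3}(e^b\na\nu)=e^bS_1$. The Green's function bounds and \eqref{lower} give
\[
c\lx^{-1}\le-\nu\le C\lx^{-1}.
\]
At a point with $|x|=2L$ we have $h\le0$, and so $h_c+\nu(0)\le\nu(x)\le-c$.

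Interior estimates on balls of radius $\lx/2$ now give $|\na\nu|\le C\lx^{-2}$, and after that $|\na\chi|\le C\lx^{-4}$. This proves \eqref{ap2}. The second and third right sides of \eqref{system} are $O(\lx^{-4})$, so $\|\zeta\|_{X_{2/3}}\le C$ by Lemma \ref{green}. This completes \eqref{ap1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the continuation argument of Leray and Schauder, in the form given by Rabinowitz \cite{Rab}. Admissible subsets of $\mathcal S$ are relatively compact in $\mathcal S$, so $\mathcal S$ is locally compact. By Lemma \ref{degree}, $\mathcal S_0$ is nonempty and compact, and $\mathcal S_1$ is closed. We claim that some connected component $\mathcal K$ of $\mathcal S$ meets $\mathcal S_0$ and satisfies
\begin{equation}\label{alt}
\mathcal K\text{ is not compact}\qquad\text{or}\qquad\mathcal K\cap\mathcal S_1\ne\emptyset .
\end{equation}

Suppose not. In a locally compact metric space, a compact component has arbitrarily small neighborhoods which are both compact and open (Whyburn's lemma, cf.\ \cite{Rab}). A finite union of such neighborhoods is a compact, open set $\mathcal Z\subset\mathcal S$ which contains $\mathcal S_0$ and misses $\mathcal S_1$. Choose an admissible, relatively open set $\mathcal W\subset\mathcal X\times[0,\infty)$ with $\overline{\mathcal W}\cap\mathcal S=\mathcal Z\subset\mathcal W$. The degree of ${\rm Id}-\mathcal T(\cdot,\ep)$ on the slice of $\mathcal W$ at $\ep$ is independent of $\ep$, and is zero for large $\ep$. At $\ep=0$ it is $\pm1$, by excision and Lemma \ref{degree}. This contradiction proves the claim.

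\smallskip
\emph{Proof of} (3). If (a), (b) and (c) all fail, then \eqref{hyp} holds on $\mathcal K$ with one constant $L$. By Lemma \ref{apriori}, $\mathcal K$ is admissible. It is closed in $\mathcal S$, hence compact, and \eqref{alt} gives (d).

\smallskip
\emph{Proof of} (1). Each element of $\mathcal S$ satisfies \eqref{hyp} for some $L$. By \eqref{ap2}, $\Delta_3\nu=O(|x|^{-4})$ and $\Delta_5\chi=O(|x|^{-6})$. So $|x|\nu$ and $|x|^3\chi$ have limits at infinity. The first limit is negative, because $\nu\le-c\lx^{-1}$.

For the second, note that $\chi>0$ on $\RR^5$ by the strong maximum principle. Outside the fluid, $\chi$ is annihilated by the operator $\Delta_5+\na(3b-2\nu)\cdot\na-2\beta$. Applied to $|x|^{-3}+|x|^{-7/2}$, this operator gives $\frac74|x|^{-11/2}+O(|x|^{-6})$, which is positive for large $|x|$. By comparison, $\chi\ge c|x|^{-3}$ for large $|x|$. Since $\psi=\ep r^2e^{2b-2\nu}\chi$, statement (1) follows.

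\smallskip
\emph{Proof of} (2). By compactness and Lemma \ref{degree}, there is $\ep_0\in(0,1]$ such that $\mathcal S$ misses $\pa\Omega\times[0,\ep_0]$. Suppose that $\mathcal K$ misses $\Omega\times\{\ep\}$ for some $\ep\in(0,\ep_0]$. Being connected, $\mathcal K$ then lies in $\Omega\times[0,\ep)$, which contradicts \eqref{alt}. So $\mathcal K$ contains a point $(y_\ep,\chi_\ep,\ep)\in\Omega\times\{\ep\}$ for each such $\ep$.

By compactness, the distance from these points to $\mathcal S_0$ tends to zero with $\ep$. In particular $y_\ep\to y_0$, and $h\to h_0$ uniformly and in $C^1_{\rm loc}(\RR^3)$. The function $h_0$ has a negative radial derivative for $x\neq0$ and a negative limit at infinity. So for small $\ep$ the fluid region is bounded by a radial graph over the sphere $|x|=r_0$.

Finally, we show that $\max f>f_*$ on $\mathcal S_0$. Otherwise $\max f=f_*>0$. At a point where the supremum in \eqref{hdef} is attained, $f$ then takes its maximum and $rh_+=0$. At this point $r>0$, so $|x|\ge r_0$. In $\{r>0,\ |x|>r_0\}$ the function $f$ is a nonconstant solution of $\dv(WY^{-2}\na f)=0$. The strong maximum principle excludes $|x|>r_0$. If $|x|=r_0$, Hopf's lemma gives $\na f\ne0$, which is impossible at a maximum.

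The quantity $\max f-f_*$ is continuous on $\mathcal O$, and $\mathcal S_0$ is compact. So it is positive at $(y_\ep,\chi_\ep,\ep)$ for small $\ep$. If $j>0$ on $(0,\infty)$, then $I>0$ and $K>0$ on the nonempty open set $\{f>f_*\}$. There $B_2\ne0$, and $a_r\ne0$ by \eqref{twist}. The planes orthogonal to $\pa_t$ and $\pa_\varphi$ are given by $dt=d\varphi+a\,dz=0$, and they are not integrable where $a_r\neq0$.
\end{proof}

\section{Appendix}
\noindent{\bf Appendix A: Proof of Lemma \ref{green}.}

\smallskip
Let the data have norm at most one in $Z_{\delta'}$, and let $\phi$ be the solution. For $d\ge3$ and $0<\delta'<d-2$, the convolution of $|x|^{2-d}$ with $\lx^{-\delta'-2}$ on $\RR^d$ is at most $C\lx^{-\delta'}$. Hence
\begin{equation}\label{A1}
|\phi|\le C\lx^{-\delta'} .
\end{equation}
Interior estimates on balls of radius $\lx/2$ give
\begin{equation}\label{A2}
|\na\phi|\le C\lx^{-\delta'-1},\qquad [\na\phi]_{1/2;\,B(x,\lx/4)}\le C\lx^{-\delta'-3/2}.
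\end{equation}

For $d=2$, choose $\delta''\in(\delta',1)$. Let $(\ell,\theta)$, with $|\theta|<\pi/2$, be polar coordinates on $\HH$ centered at $(r,z)=(-1,0)$. The function $w=\ell^{-\delta'}\cos(\delta''\theta)$ is comparable to $\lx^{-\delta'}$, and
\[
-\Delta w=(\delta''^2-\delta'^2)\,\ell^{-2}w .
\]
Using multiples of $w$ as barriers on an exhaustion of $\HH$, we obtain a solution satisfying \eqref{A1}. It is unique by the maximum principle. Its boundary values $\mathcal G_4\tilde S$ satisfy \eqref{A1} and \eqref{A2}. So the scaled interior and boundary $C^{1,1/2}$ estimates \cite[\S8.11]{GT} give \eqref{A2} for $\phi$ as well.

Since $\delta<\delta'$, compactness in $X_\delta$ follows from \eqref{A1}, \eqref{A2} and the Arzel\`a--Ascoli theorem. If bounded data converge almost everywhere, then every limit point of the solutions solves the limiting problem. By uniqueness, the whole sequence converges. \qed

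\medskip
\noindent{\bf Appendix B: Regularity on the axis.}

\smallskip
\emph{Let $\phi\in C^2(\HH)$ with $\phi_r=0$ on the axis. Then $\phi\in C^2(\RR^3)$. If also $\phi=0$ on the axis, then $\phi\,x_kx_l/r^2\in C^2(\RR^3)$ for $k,l\in\{1,2\}$.}

\smallskip
Fix a point $(0,z_0)$ and write
\[
\phi=\phi(0,z)+\tfrac12\phi_{rr}(0,z_0)\,r^2+\tilde\phi .
\]
In both assertions, the first two terms contribute $C^2$ functions on $\RR^3$. The remainder $\tilde\phi$ and its gradient vanish on the axis, and $\na^2\tilde\phi(0,z_0)=0$. By Taylor's formula in $r$,
\[
|\na^2\tilde\phi|+r^{-1}|\na\tilde\phi|+r^{-2}|\tilde\phi|\to0\qquad\text{as }(r,z)\to(0,z_0).
\]
So the Cartesian derivatives of order at most two of $\tilde\phi$ and of $\tilde\phi\,x_kx_l/r^2$ tend to zero at that point. Thus the derivatives of order at most two of the original functions extend continuously to the axis, which proves both assertions. \qed

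\end{document}
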